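\documentclass[leqno,11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{swc}{Untwisted S-W condition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ov}{\overline}
\newcommand{\md}[1]{\,(\mathrm{mod}\ #1)}
\newcommand{\sumst}{\sideset{}{^*}\sum}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Vanishing Determinants to Complementary Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Two vectors in the plane are proportional exactly when their determinant is
zero. For integer vectors with coprime coordinates this remains true modulo any
$q$. The determinant therefore sorts such vectors by their direction modulo $q$,
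and one may ask how an arithmetic function is spread over these directions.
Writing the vectors as complex numbers $z_j=u_j+iv_j$, we put
\begin{equation}\label{1.1}
  \Delta(z_1,z_2)=u_1v_2-u_2v_1=\im \ov{z}_1z_2 .
\end{equation}
A Gaussian integer $u+iv$ is called primitive if $(u,v)=1$. For coefficients
$c(z)$ supported on primitive numbers with $|z|^2\leqslant X$, the question leads
to the sums
\begin{equation}\label{1.2}
  S_q=\mathop{\sum\sum}_{\Delta(z_1,z_2)\equiv 0\md q} c(z_1)\ov{c}(z_2).
\end{equation}

Friedlander and Iwaniec \cite{FI3}, prompted by their work \cite{FI2} on
Gaussian primes, showed that a hypothesis of Siegel--Walfisz type saves any power
of $\log X$ in the sum of $S_q$ over $q\leqslant Q$, even when $Q$ falls short of
$X$ by only a power of $\log X$. We give a short elementary proof of their
theorem. It needs less from the hypothesis and gives a somewhat better bound; the
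two statements are compared in Section 3.

\smallskip

The proof in \cite{FI3} has three ranges. Moduli below $\sqrt X$ are treated by
the large sieve, after a passage to sums with coprimality conditions. Moduli
above $\sqrt X$ are switched to complementary divisors, and the variables are
then separated by a Mellin integral and a Fourier series. Moduli near $\sqrt X$
are multiplied by primes of logarithmic size, which moves them into the second
range. The closest later work known to us is Young's large sieve for rational
numbers \cite{Y}, proved by recursion. It gives a related variance estimate
\cite[Section 1.3]{Y}, in the shorter range $Q\ll X^{1-\varepsilon}$.

\smallskip

Our plan is to multiply \emph{every} modulus by primes large enough to carry it
to the top of the range, where the complementary divisor is no more than a power
of $\log X$. We then show that, for arbitrary bounded coefficients,
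\begin{equation}\label{1.3}
  \sum_{Q<q\leqslant 2Q}S_q\quad\text{is close to}\quad
  \sum_{D/2\leqslant d<D}S_d,\qquad D=X/Q .
\end{equation}
Because $D$ is so small, Cauchy's inequality and a geometric series suffice for
this, and the hypothesis applies at once to each $S_d$. The three ranges, the
large sieve inequality, the coprimality conditions and the separation of
variables all disappear. The only result we quote is Chebyshev's lower bound for
the primes in a dyadic interval.

\smallskip

The devices of switching and enlarging moduli are taken from
\cite[Sections 5, 6]{FI3} and \cite[Sections 12, 13]{FI1}. Both also occur in
\cite{Y}, where the second is traced to Forti and Viola; the first was used for
variances by Hooley \cite{H}. The two harmonic sums in \eqref{5.5} cancel as they
do in the delta symbol of Duke, Friedlander and Iwaniec \cite{DFI}, and there is a
similar cancellation of polar terms in \cite{Y}. Our treatment of \eqref{5.8} is a
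crude form of the familiar duality argument for the large sieve. What we add is
the enlargement of all the moduli to the top, and the direct comparison
\eqref{1.3}.

\section{Two observations about primitive numbers}

From now on $X\geqslant2$ and $L=\log X$. The letter $z$, with or without a
subscript, denotes a primitive number with $|z|^2\leqslant X$, whereas $w$ denotes
any Gaussian integer with $|w|^2\leqslant X$. Thus $|\Delta(z,w)|\leqslant X$. The
letter $p$ denotes a prime.

\smallskip

Our first observation is that, uniformly in the integer $n$,
\begin{equation}\label{2.1}
  \#\{(z,w)\ ;\ \Delta(z,w)=n\}\ll X .
\end{equation}
Indeed, $z$ being primitive, two solutions $w$ belonging to the same $z$ differ by
an element of $z\Z$. There are thus at most $3\sqrt X/|z|$ of them, and
$\sum_z|z|^{-1}\ll\sqrt X$.

\smallskip

For the second, fix $z_0$ and choose $\omega\in\Z[i]$ with $\Delta(z_0,\omega)=1$,
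so that $z_0,\omega$ form a basis of $\Z[i]$ over $\Z$. Every $z$ with
$q\mid\Delta(z_0,z)$ can be written as $z=xz_0+qy\omega$ with coprime integers
$x,y$. Any two such numbers satisfy
\begin{equation}\label{2.2}
  \Delta(z_1,z_2)=q(x_1y_2-x_2y_1).
\end{equation}
It follows that the reflexive and symmetric relation $q\mid\Delta(z_1,z_2)$ is also
transitive. Calling its classes $\mathcal C$ the directions modulo $q$, we have
\begin{equation}\label{2.3}
  S_q=\sum_{\mathcal C}\Bigl|\sum_{z\in\mathcal C}c(z)\Bigr|^2 .
\end{equation}
Moreover, the two numbers in \eqref{2.2} have the same direction modulo $pq$
precisely when $(x_1,y_1)$ and $(x_2,y_2)$ span the same line in $(\Z/p\Z)^2$.
There are $p+1$ such lines, so each direction modulo $q$ is a union of at most
$p+1$ directions modulo $pq$. Cauchy's inequality in \eqref{2.3} now gives
\begin{equation}\label{2.4}
  0\leqslant S_q\leqslant(p+1)S_{pq},
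\end{equation}
whether or not $p$ divides $q$. This is a version of the inequality (6.1) of
\cite{FI3} with no remainder term.

\section{Statement of the result}

We are concerned with
\begin{equation}\label{3.1}
  S(Q,X)=\sum_{q\leqslant Q}S_q ,
\end{equation}
which is non-decreasing in $Q$ by \eqref{2.4}. The coefficients always satisfy
$|c(z)|\leqslant1$. The following further hypothesis will be used only in the last
section.

\begin{swc}
For every $B>0$, every integer $\ell\geqslant1$ and every $\alpha\in\Z[i]$,
\begin{equation}\label{3.2}
  \sum_{z\equiv\alpha\md\ell}c(z)\ll\ell^2XL^{-B},
\end{equation}
with a constant depending on $B$ alone.
\end{swc}

\begin{thm*}
Let the coefficients $c(z)$ be supported on primitive numbers with
$|z|^2\leqslant X$, be bounded by $1$ in absolute value, and satisfy \eqref{3.2}.
Then for all $Q\geqslant1$ and $A>0$,
\begin{equation}\label{3.3}
  S(Q,X)\ll\left(QL^{A+3}+XL^{-A}\right)X ,
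\end{equation}
with a constant depending only on $A$ (and on the constants in \eqref{3.2}).
\end{thm*}

This contains the theorem of \cite{FI3}, which has the exponent $28A+148$ in place
of $A+3$. In that theorem the support is further restricted to odd numbers other
than units, and it is assumed that
\[
  \sum_{z\equiv\alpha\md\ell}c(z)(\ov z/z)^k|z|^{it}
  \ll\ell^2(k^2+1)(t^2+1)XL^{-B}
\]
for all $k\geqslant0$ and $t\in\R$. Our condition \eqref{3.2} is the case $k=t=0$.

\section{First reduction of $S(Q,X)$}

Chebyshev's estimate $\sum_{y<p\leqslant2y}\log p\gg y$ is valid for all
$y\geqslant1$ (for bounded $y$ it is Bertrand's postulate). Given $q\leqslant Q$, we
use it with $y=Q/q$. Summing \eqref{2.4} over these primes with the weights
$(\log p)/(p+1)$, we find
\begin{equation}\label{4.1}
  S_q\ll\sum_{Q/q<p\leqslant2Q/q}S_{pq}\log p .
\end{equation}
Now sum over $q\leqslant Q$. Each modulus $m=pq$ lies in $Q<m\leqslant2Q$, and it
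receives a total weight of at most $\sum_{p\mid m}\log p\leqslant\log2Q$. Since
$S_m\geqslant0$, this proves:

\begin{lem}\label{lem4}
For every $Q\geqslant1$,
\begin{equation}\label{4.2}
  S(Q,X)\ll(\log2Q)\sum_{Q<q\leqslant2Q}S_q ,
\end{equation}
with an absolute constant.
\end{lem}

\section{Second reduction of $S(Q,X)$}

We turn to the comparison \eqref{1.3}. Throughout this section the implied
constants are absolute and
\begin{equation}\label{5.1}
  QD=X,\qquad 1\leqslant D\leqslant X^{1/14}.
\end{equation}

For $n\in\Z$ and $y\geqslant0$, let $\tau(n;y)$ count the positive integers $d\mid n$
with $y/2\leqslant d<y$. If $n\neq0$, the substitution $|n|=dq$ shows that $n$ has
exactly $\tau(n;|n|/Q)$ divisors $q$ with $Q<q\leqslant2Q$. The pairs with
determinant zero contribute $O(X)$ to each $S_q$ by \eqref{2.1}, while
$\tau(0;0)=0$. Therefore
\begin{equation}\label{5.2}
  \sum_{Q<q\leqslant2Q}S_q-\sum_{D/2\leqslant d<D}S_d=E+O(QX),
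\end{equation}
where
\begin{equation}\label{5.3}
  E=\sum_z\sum_w c(z)\ov c(w)K(\Delta(z,w)),\qquad
  K(n)=\tau(n;|n|/Q)-\tau(n;D).
\end{equation}

We detect $d\mid n$ by $d^{-1}\sum_{b\md d}e(bn/d)$, where $e(x)=e^{2\pi ix}$, and
reduce $b/d$ to $a/r$ with $(a,r)=1$. For $|n|\leqslant X$ only divisors $d<D$ occur
in $K(n)$, so
\begin{equation}\label{5.4}
  K(n)=\sum_{r\leqslant D}\lambda_r(n)\sumst_{a\md r}e\Bigl(\frac{an}{r}\Bigr),
\end{equation}
where
\begin{equation}\label{5.5}
  \lambda_r(n)=h_r(|n|/Q)-h_r(D),\qquad
  h_r(y)=\sum_{\substack{y/2\leqslant d<y\\ r\mid d}}\frac1d .
\end{equation}
For all $y\geqslant0$ we have
\[
  h_r(y)=\frac{\log2}{r}+O\Bigl(\frac1{r+y}\Bigr).
\]
This follows by comparison with an integral if $y>r$, and the sum is empty
otherwise. The main term does not depend on $y$, so it cancels in \eqref{5.5}.
Hence $\lambda_r(n)\ll(r+|n|/Q)^{-1}$ for $|n|\leqslant X$, and consequently
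\begin{equation}\label{5.6}
  \lambda_r(n)\ll1,\qquad \sum_{|n|\leqslant X}\lambda_r(n)^2\ll\frac Qr .
\end{equation}
Also, as $y$ increases from $0$ to $D$, each term $1/d$ enters $h_r(y)$ at most once
and leaves it at most once. Thus $\lambda_r(n)$ has total variation $O(L)$ on
$|n|\leqslant X$.

\smallskip

We insert \eqref{5.4} in \eqref{5.3} and remove $\ov c(w)$ by Cauchy's inequality:
\begin{equation}\label{5.7}
  |E|^2\ll XV,
\end{equation}
where
\begin{equation}\label{5.8}
  V=\sum_w\Bigl|\sum_{r\leqslant D}\ \sumst_{a\md r}\ \sum_z
  c(z)\lambda_r(\Delta(z,w))\,e\Bigl(\frac ar\Delta(z,w)\Bigr)\Bigr|^2 .
\end{equation}
Here $w$ runs over all the Gaussian integers of the disc. Since $\Delta$ is bilinear
over $\R$, expanding the square bounds $V$ by the sum, over two triples
$(r_1,a_1,z_1)$ and $(r_2,a_2,z_2)$, of
\begin{equation}\label{5.9}
  \Bigl|\sum_w\lambda_{r_1}(\Delta(z_1,w))\lambda_{r_2}(\Delta(z_2,w))\,
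  e(\Delta(\xi,w))\Bigr|,\qquad \xi=\frac{a_1z_1}{r_1}-\frac{a_2z_2}{r_2}.
\end{equation}
Let $V_0$ be the part of this sum with $\xi\in\Z[i]$, and $V_1$ the rest.

\smallskip

As $z$ is primitive and $(a,r)=1$, the point $az/r$ has order exactly $r$ in the
additive group $\CC/\Z[i]$. In $V_0$ we therefore have $r_1=r_2=r$, say, and
$a_1z_1\equiv a_2z_2\md r$. By the inequality $2|xy|\leqslant x^2+y^2$ and symmetry,
we may replace the summand in \eqref{5.9} by $\lambda_r(\Delta(z_1,w))^2$. Given $r$
and $z_1$, there are at most $r^2$ choices of $a_1,a_2$. Each of these fixes $z_2$
modulo $r$, which leaves $O(X/r^2)$ choices of $z_2$ because $r\leqslant\sqrt X$. By
\eqref{2.1} and \eqref{5.6},
\begin{equation}\label{5.10}
  V_0\ll X\sum_{r\leqslant D}\sum_{z}\sum_w\lambda_r(\Delta(z,w))^2
  \ll X^2\sum_{r\leqslant D}\sum_{|n|\leqslant X}\lambda_r(n)^2\ll QX^2L .
\end{equation}

In $V_1$, one of the coordinates of $\xi$ is at distance at least
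$(r_1r_2)^{-1}\geqslant D^{-2}$ from the integers. So, either on every horizontal line
or on every vertical line of points $w$, the values $e(\Delta(\xi,w))$ form a
geometric progression whose partial sums are $O(D^2)$. Along such a line each
$\Delta(z_j,w)$ is monotonic, so the product of the two factors $\lambda$ in
\eqref{5.9} is bounded and has total variation $O(L)$. The disc meets $O(\sqrt X)$ of
these lines, and partial summation shows that \eqref{5.9} is $O(\sqrt XD^2L)$. There
are $O(D^2X)$ triples, whence
\begin{equation}\label{5.11}
  V_1\ll D^6X^{5/2}L\leqslant QX^2L
\end{equation}
by \eqref{5.1}.

\smallskip

From \eqref{5.7}, \eqref{5.10} and \eqref{5.11} we get $|E|^2\ll QX^3L=X^4L/D$. The
resulting bound for $E$ also absorbs the term $QX=X^2/D$ in \eqref{5.2}. We have
proved:

\begin{lem}\label{lem5}
Let $Q$ and $D$ satisfy \eqref{5.1}. For any coefficients $|c(z)|\leqslant1$
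supported on primitive numbers with $|z|^2\leqslant X$,
\begin{equation}\label{5.12}
  \sum_{Q<q\leqslant2Q}S_q=\sum_{D/2\leqslant d<D}S_d
  +O\bigl(X^2L^{1/2}D^{-1/2}\bigr),
\end{equation}
with an absolute constant.
\end{lem}

\section{Small moduli and the end of the proof}

We may suppose $X$ so large in terms of $A$ that
$1\leqslant L^{2A+3}\leqslant X^{1/14}$, since for bounded $X$ the trivial bound
$S(Q,X)\ll QX^2$ gives \eqref{3.3}.

The condition $d\mid\Delta(z_1,z_2)$ depends only on the residue classes of $z_1$ and
$z_2$ modulo $d$. There are $d^4$ pairs of classes, so \eqref{3.2} gives
\begin{equation}\label{6.1}
  S_d\ll d^4\bigl(d^2XL^{-B}\bigr)^2=d^8X^2L^{-2B}.
\end{equation}
Let $Q=X/D$ with $1\leqslant D\leqslant L^{2A+3}$. Lemmas \ref{lem4} and \ref{lem5},
together with \eqref{6.1}, show that
\begin{equation}\label{6.2}
  S(Q,X)\ll\bigl(D^9L^{1-2B}+L^{3/2}D^{-1/2}\bigr)X^2 .
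\end{equation}
With $B=10A+14$ the first term in the parentheses is at most $L^{-A}$. The second is
the geometric mean of $L^{A+3}D^{-1}$ and $L^{-A}$, so it does not exceed their sum.
This proves \eqref{3.3} for $XL^{-2A-3}\leqslant Q\leqslant X$.

The other values of $Q$ follow from the two endpoints. For smaller $Q$, positivity
gives $S(Q,X)\leqslant S(XL^{-2A-3},X)\ll X^2L^{-A}$. If $q>X$, only the pairs with
determinant zero occur in $S_q$, so for $Q>X$ we have $S(Q,X)=S(X,X)+O(QX)$ by
\eqref{2.1}. The Theorem is proved. \qed

\end{document}
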